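# A short proof of Mihailescu's theorem on skew products with overlaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mihailescu constructed a family of hyperbolic skew products in which every fibre contains a Cantor set of points with several prehistories, and different prehistories have different unstable directions. His proof relies on the intersection theory of thick Cantor sets. We give a self-contained proof from one elementary lemma on intervals and two contraction estimates. It gives an explicit range of parameters and determines the angle between unstable directions up to a constant factor.

## 1. The theorem

Fix $0<\alpha\le 1/100$ and compact intervals
$$I_1\subset[\tfrac12-\alpha^2,\tfrac12+\alpha^2],\qquad I_2\subset[1-\alpha-\alpha^2,\,1-\alpha+\alpha^2].$$
Let $g$ map each of them smoothly onto $[0,1]$, with $g'\ge3$. Put $I_{ij}=I_i\cap g^{-1}(I_j)$, and let $J$ be the set of points whose forward orbit stays in $I_1\cup I_2$. Each $x\in J\cap I_j$ has exactly two preimages, $x_1\in J\cap I_{1j}$ and $x_2\in J\cap I_{2j}$.

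Consider the skew product
$$f(x,y)=(g(x),h_x(y)),\qquad h_x(y)=\psi(x)+s(x)y,$$
where
$$(\psi,s)=(\psi_1,s_1),\ (\psi_2,s_2),\ (\psi_3,-s_3),\ (0,s_4)\quad\text{on}\quad I_{11},\ I_{21},\ I_{12},\ I_{22}$$
respectively. We assume that:

- the constants $s_1,\dots,s_4$ are within $\alpha/100$ of $\frac12$;
- the smooth functions $\psi_1,\psi_2,\psi_3$ are within $\alpha/100$ of $x$, $1-x$, $1$ in the $C^1$ norm.

Every $h_x$ maps $Y=[-1,2]$ into itself. The compact set
$$\Lambda=\bigcap_{n\ge0}f^n(J\times Y)$$
satisfies $f(\Lambda)=\Lambda$, and its fibres $\Lambda_x=\{y:(x,y)\in\Lambda\}$, $x\in J$, are nonempty. It consists of the points that have a bounded backward orbit. Any other compact interval mapped into itself by all the $h_x$, such as $[0,1]$ in [1], therefore gives the same set.

A *prehistory* of $z\in\Lambda$ is a sequence $\hat z=(z_0,z_{-1},\dots)$ in $\Lambda$ with $z_0=z$ and $f(z_{-k-1})=z_{-k}$. We write $x_{-k}$ for the first coordinate of $z_{-k}$. The map $f$ is *hyperbolic* on $\Lambda$ if there is a $Df$-invariant splitting $\mathbb R^2=E^s_z\oplus E^u_{\hat z}$, continuous in $\hat z$, with $E^s$ uniformly contracted and $E^u$ uniformly expanded.

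**Theorem.**

**(a)** *For every $x\in J$ there is a Cantor set $F_x\subset\Lambda_x$ with the following property. If $x\in I_1$, every point of $\{x\}\times F_x$ has two different $f$-preimages in $\Lambda$. If $x\in I_2$, every such point has two different $f^2$-preimages in $\Lambda$.*

**(b)** *The map $f$ is hyperbolic on $\Lambda$. The line $E^s_z$ is vertical, and $E^u_{\hat z}$ has slope $\omega(\hat z)\in[-\frac12,\frac12]$.*

**(c)** *Different prehistories $\hat z,\hat z'$ of the same point have different unstable directions. If they first differ at time $-m$, then*
$$\tfrac12\Theta\le|\omega(\hat z)-\omega(\hat z')|\le\tfrac32\Theta,\qquad 
\Theta=\Big(\frac1{g'(x_{-m})}+\frac1{g'(x'_{-m})}\Big)\prod_{k=1}^{m-1}\frac{|s(x_{-k})|}{g'(x_{-k})}. \tag{1}$$

This is Mihailescu's main theorem [1, Theorem 3], which contains Theorems 1 and 2 and Proposition 1 of that paper. All numbering refers to the 2009 arXiv text. There $\alpha$ is sufficiently small, the tolerance $\alpha/100$ is an unspecified function $\vartheta(\alpha)$, and $\beta<g'<\beta^2$ for some large $\beta$.

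**A necessary correction.** In place of (1), the paper [1] states the lower bound $0.7\beta^{-m-1}$. For $m=1$, (1) gives the better bound $\beta^{-2}$. For large $m$ the printed bound is false, because (1) gives the upper bound $3(2/3)^{m-1}\beta^{-m}$. Every $m$ does occur: apply $f^{m-1}$ to a point with two preimages. So (1) is the correct form of the estimate, and it is sharp within a factor of 3.

### Previous work

The only earlier proof I know is the one in [1]. It follows the bridges and gaps of successive approximations to the fibres, through their overlaps, in order to estimate the Newhouse thickness of $\Lambda_x$. It then invokes the theorems of Kraft [2] and Hunt–Kan–Yorke [3], by which sufficiently thick interleaved Cantor sets have a Cantor set in common. Hyperbolicity is deduced from a version of Newhouse's cone criterion for endomorphisms.

The classical gap lemma [4] cannot simply replace [2, 3], since it yields only one common point. Other available tools are the theorem of Falconer and Yavicoli [5], proved with a variant of Schmidt's game, and the recent refinement [6] of the construction in [3]. Both are substantial results, and both would still require the thickness estimate.

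### What is new

The proof in Sections 2–4 uses no thickness, no intersection theorem and no cone criterion.

- The fibres come from intervals that split into two pieces of comparable length. For such intervals, one linked pair always contains two disjoint linked pairs, and this produces the Cantor set directly. The two pieces may overlap, so the actual gaps of a fibre never have to be found.
- A single inequality, $e\le\frac23e+\frac{3\alpha}{100}$, locates these intervals at all levels and for all parameters.
- The recursion for unstable slopes, which [1] derives after proving hyperbolicity, is used here to define them. This proves (b) and (c) together.

Following linked pairs is the idea behind Newhouse's gap lemma [4]. Doubling a linked pair with the help of a small perturbation appears in [7, 8]; here no perturbation is needed. The use of the opposite signs of $\psi_1'$ and $\psi_2'$ in (c) comes from [1].

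The appendices are not needed for the Theorem. Appendix A recovers the thickness estimates that appear inside the proofs of [1]. That paper also applies results from other papers to the stable and unstable dimensions, and I do not reprove those applications. Appendix B shows that one of them, the strict bound in its Theorem 5(a), is false.

## 2. Linked intervals

An *$\alpha$-tree* is an infinite binary tree of nondegenerate compact intervals in which each node $P=[a,b]$ has children $[a,p]$ and $[q,b]$ such that
$$\text{both children have length in }\big[\tfrac13|P|,\tfrac23|P|\big],\qquad |p-q|\le\alpha|P|. \tag{2}$$
The children may overlap. Let $K(P)$ be the closure of the set of endpoints of $P$ and its descendants.

Two intervals are *linked* if their intersection, called their *overlap*, has positive length and shares an endpoint with each of them.

**Lemma.** *Let $\alpha\le1/100$. If the roots $C,D$ of two $\alpha$-trees are linked, then $K(C)\cap K(D)$ contains a Cantor set.*

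*Proof.* A *pair* will consist of one node from each tree. We find two linked pairs whose overlaps are disjoint subintervals of $O=C\cap D$, each of length at most $\frac49|O|$.

Descend from $C$, always taking the child at an endpoint shared with $O$, and let $P$ be the last node containing $O$. The next node lies in $O$, so $|P|\le3|O|$. Descend from $D$ in the same way, and let $Q$ be the first node contained in $O$. Then $|Q|\ge|O|/3$, and $Q\subset O\subset P$.

The leftmost and rightmost grandchildren of $Q$ have length at most $\frac49|Q|$, so they are disjoint. It suffices to show that each of them is linked with a descendant of $P$.

Let $G=[u,v]$ be either one. Starting at $P$, pass to a child containing $G$ for as long as possible. We stop at a node $R=[a,b]\supset G$ whose children $[a,p]$ and $[q,b]$ satisfy $p<v$ and $u<q$. Since
$$v-u\ge |Q|/9\ge|P|/81>\alpha|R|\ge q-p,$$
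we have $u<p$ or $q<v$. In the first case $G$ is linked with $[a,p]$, and in the second with $[q,b]$.

Now iterate. Stage $n$ consists of $2^n$ disjoint overlaps of length at most $(4/9)^n|O|$, each containing two overlaps of the next stage. They define a Cantor set. Every overlap meets both of the closed sets $K(C)$ and $K(D)$, so the Cantor set lies in both. ∎

## 3. Proof of (a)

Since $f(\Lambda)=\Lambda$,
$$\Lambda_x=h_{x_1}(\Lambda_{x_1})\cup h_{x_2}(\Lambda_{x_2}). \tag{3}$$
Let $H_x$ be the convex hull of $\Lambda_x$, and put $B_i=B_i(x)=h_{x_i}(H_{x_i})$. By (3), $H_x$ is the convex hull of $B_1\cup B_2$.

We compare these intervals with a model. Put $A_1=[\alpha,1]$ and $A_2=[0,1-\frac\alpha2]$, and define maps $T_{ij}$ as follows.

| $ij$ | $T_{ij}(y)$ | $T_{ij}(A_i)$ |
|---|---|---|
| $21$ | $\alpha+y/2$ | $[\alpha,\ \frac12+\frac{3\alpha}4]$ |
| $11$ | $\frac12+y/2$ | $[\frac12+\frac\alpha2,\ 1]$ |
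| $22$ | $y/2$ | $[0,\ \frac12-\frac\alpha4]$ |
| $12$ | $1-y/2$ | $[\frac12,\ 1-\frac\alpha2]$ |

The first two images have convex hull $A_1$ and overlap by $\alpha/4$. The last two have convex hull $A_2$ and leave a gap of length $\alpha/4$. For $x\in J\cap I_j$ and $y\in[0,1]$, our assumptions give
$$|h_{x_i}(y)-T_{ij}(y)|\le\alpha^2+\tfrac{2\alpha}{100}\le\tfrac{3\alpha}{100}.$$

For two intervals, let $\rho$ be the larger of the distances between corresponding endpoints. Let $e<\infty$ be the supremum of $\rho(H_x,A_j)$ over $j=1,2$ and $x\in J\cap I_j$. Since $|s|\le\frac23$,
$$\rho\big(B_i,T_{ij}(A_i)\big)\le\tfrac23e+\tfrac{3\alpha}{100}.$$
Taking convex hulls gives $e\le\frac23e+\frac{3\alpha}{100}$. Hence $e\le\frac{9\alpha}{100}$, and the endpoints of $B_1$ and $B_2$ are within $\alpha/10$ of those in the table.

We can therefore write $H_x=[a,b]$, $B_2=[a,p]$ and $B_1=[q,b]$, with
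$$\tfrac{\alpha}{20}\le p-q\le\tfrac{9\alpha}{20}\quad(x\in I_1),\qquad\quad \tfrac{\alpha}{20}\le q-p\le\tfrac{9\alpha}{20}\quad(x\in I_2). \tag{4}$$
Also $|B_i|$ is within $\alpha$ of $\frac12$, and $|H_x|$ is within $2\alpha$ of $1$. Thus $H_x$, with children $B_2$ and $B_1$, satisfies (2).

Condition (2) is invariant under invertible affine maps. So the intervals
$$h_{x_{-1}}\circ\dots\circ h_{x_{-n}}(H_{x_{-n}}),$$
indexed by the finite backward $g$-orbits of $x$, form an $\alpha$-tree with root $H_x$. By (3), the endpoints of $B_i$ and of all its descendants lie in the compact set $h_{x_i}(\Lambda_{x_i})$.

If $x\in I_1$, then $B_1$ and $B_2$ are linked by (4). The Lemma gives a Cantor set
$$F_x\subset h_{x_1}(\Lambda_{x_1})\cap h_{x_2}(\Lambda_{x_2}).$$
Every point of $\{x\}\times F_x$ has a preimage in $\Lambda$ over $x_1$ and another over $x_2$. If $x\in I_2$, take $F_x=h_{x_1}(F_{x_1})$. ∎

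By (4), $B_1$ and $B_2$ are disjoint when $x\in I_2$. Hence
$$\text{every point of $\Lambda$ over $I_2$ has exactly one preimage in $\Lambda$.} \tag{5}$$
In particular, uncountably many points have one preimage and uncountably many have two. The second assertion is stated in [1, Corollary 2] only for $s_1=\dots=s_4=\frac12$.

## 4. Proof of (b) and (c)

The derivative $Df$ multiplies vertical vectors by $s(x)$, so it contracts them uniformly. Moreover,
$$Df\,(1,\omega)=g'(x)\,\big(1,L_x(\omega)\big),\qquad L_x(\omega)=\frac{\psi'(x)+s(x)\omega}{g'(x)}. \tag{6}$$
For $|\omega|\le\frac12$, the numerator is within $\frac12$ of $1,-1,0,0$ on $I_{11},I_{21},I_{12},I_{22}$ respectively. Since $g'\ge3$, each $L_x$ maps $[-\frac12,\frac12]$ into itself, with Lipschitz constant at most $\frac29$. Therefore
$$\omega(\hat z)=\lim_{n\to\infty}L_{x_{-1}}\circ\dots\circ L_{x_{-n}}(0)$$
converges uniformly and is continuous in $\hat z$.

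By (6), the lines $E^u_{\hat z}=\mathbb R\,(1,\omega(\hat z))$ are invariant, and $Df$ expands them by the factor $g'(x)\ge3$ in the maximum norm. This proves (b).

Suppose that two prehistories of $z$ first differ at time $-m$. By (5), their common point $z_{-m+1}$ lies over $I_1$. The maps $h_x$ are injective, so $x_{-m}\ne x'_{-m}$. Say $x_{-m}\in I_{11}$ and $x'_{-m}\in I_{21}$. By (6), the two slopes at $z_{-m+1}$ are
$$\frac{N}{g'(x_{-m})}\quad\text{and}\quad-\frac{N'}{g'(x'_{-m})},\qquad\text{with }N,N'\in[\tfrac12,\tfrac32].$$
Each of the common maps $L_{x_{-k}}$, $k=m-1,\dots,1$, multiplies their difference by $s(x_{-k})/g'(x_{-k})$. This gives (1) and completes the proof of the Theorem. ∎

## Appendix A. Thickness

The proofs in [1] also record lower bounds of order $\alpha^{-1}$ for the thickness of $\Lambda_x$ and, by quoting [3], of order $\alpha^{-1/2}$ for that of $F_x$. Both follow directly from our trees.

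Following the formulation in [3], call a compact set $S\subset\mathbb R$ with more than one point *$\sigma$-thick* if
$$\operatorname{diam}Z\ge\sigma\operatorname{dist}(Z,S\setminus Z)\quad\text{for all nonempty }Z\subsetneq S.$$
Taking $Z$ to be the part of $S$ in a bridge shows that the Newhouse thickness of $S$ is then at least $\sigma$. We need two facts.

**(T1)** *If $S^-$ and $S^+$ are $\sigma$-thick and both have diameter at least $\sigma\operatorname{dist}(S^-,S^+)$, then their union is $\sigma$-thick.*

Indeed, if $Z$ meets one of them without containing it, use the thickness of that set. Otherwise $Z$ is one of the two sets and its complement is the other.

**(T2)** *A decreasing intersection $S$ of $\sigma$-thick sets $S_n$ is $\sigma$-thick if it has more than one point.*

Indeed, suppose $t=\operatorname{dist}(Z,S\setminus Z)>2\varepsilon>0$. Choose $S_n$ inside the $\varepsilon$-neighbourhood of $S$. The part of $S_n$ within $\varepsilon$ of $Z$ gives $\operatorname{diam}Z+2\varepsilon\ge\sigma(t-2\varepsilon)$. Now let $\varepsilon\to0$.

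**Proposition.** *Every $\Lambda_x$ is $1/(3\alpha)$-thick. If $\alpha\le10^{-4}$, then $F_x$ can be chosen $1/(100\sqrt\alpha)$-thick.*

*Proof.* By (2), (T1) and induction on $n$, the union of the $n$th generation of any $\alpha$-tree is $1/(3\alpha)$-thick. For the tree with root $H_x$, these unions decrease to $\Lambda_x$. So (T2) gives the first claim.

Put $\lambda=\sqrt\alpha\le1/100$ and $\sigma=1/(100\lambda)$. Call a pair of nodes $C=[a,b]$, $D=[c,d]$ *admissible* if their lengths differ by a factor of at most 3 and $O=C\cap D=[u,v]$ has positive length. For all admissible pairs at once, we construct decreasing $\sigma$-thick sets $S_n\subset O$ with
$$\min S_n-u\le16\lambda\min(|O|,|a-c|),\qquad v-\max S_n\le16\lambda\min(|O|,|b-d|). \tag{7}$$

Start with $S_0=O$. For the inductive step, label the pair so that $r=|C|\ge|D|$. Let $C^-=[a,p]$ and $C^+=[q,b]$ be the children of $C$. Write $S^\pm=S_n(C^\pm,D)$; these pairs are admissible whenever their overlaps have positive length.

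*Case 1: a child contains $O$.* Let $S_{n+1}$ be the corresponding set $S^\pm$. Passing to this child leaves $O$ unchanged and does not increase the endpoint distances on the right of (7), so (7) persists.

In the remaining cases $u<q$ and $p<v$. Also $|O|\ge r/3$, because $O$ either equals $D$ or contains a child of $C$.

*Case 2: $p-u<\lambda r$, or symmetrically $v-q<\lambda r$.* In the first situation $u-a>r/4$, so $u=c$ and $\min(|O|,|a-c|)\ge r/4$. Also $0<q-u<2\lambda r<|O|$. Take $S_{n+1}=S^+$. Then
$$\min S_{n+1}-u\le(1+16\lambda)(q-u)\le4\lambda r,$$
which gives the first inequality in (7). The second is inherited from $S^+$.

*Case 3: $\ell=\min(p-u,v-q)\ge\lambda r$.* Take $S_{n+1}=S^-\cup S^+$. Both inequalities in (7) are inherited, so only thickness needs checking.

If $v=d$, then $d-p\le v-q+\lambda^2r\le2(v-q)$. If $v=b$, then $p-u\le\frac23r\le2(v-q)$. Either way $\min(p-u,d-p)\le2\ell$, so (7) gives $p-\max S^-\le32\lambda\ell$. Symmetrically, $\min S^+-q\le32\lambda\ell$. Since $|p-q|\le\lambda^2r\le\lambda\ell$,
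$$\operatorname{dist}(S^-,S^+)\le65\lambda\ell,\qquad \operatorname{diam}S^\pm\ge(1-32\lambda)\ell\ge0.68\,\ell.$$
Thus (T1) applies.

Make the choices above independently of $n$. Then $S_{n+1}\subset S_n$ by induction, and $S=\bigcap S_n$ is $\sigma$-thick by (7) and (T2). We always split the longer node, so both lengths tend to zero and $S\subset K(C)\cap K(D)$.

A thick set has no isolated points. Hence $S$ either is a Cantor set or contains an interval, and in both cases it contains a $\sigma$-thick Cantor set. Apply this to $(B_1,B_2)$ for $x\in I_1$, and take the affine image $h_{x_1}(F_{x_1})$ for $x\in I_2$. ∎

## Appendix B. The stable dimension can equal 1

Theorem 5(a) of [1] asserts that $\Lambda$ meets every local stable manifold in a set of Hausdorff dimension strictly less than 1. This fails for parameters arbitrarily close to the central ones. Take
$$s_1=\dots=s_4=\tfrac12,\qquad \psi_1(x)=x-t,\qquad\psi_2(x)=1-x,\qquad\psi_3=1,$$
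with $0\le t<\alpha/100$. If $I_1\subset[0,\frac12]$, all the fibre maps send $[0,1]$ into itself.

Fix $x\in J$. The points of $\Lambda_x$ are the limits
$$\lim_{n\to\infty} h_{x_{-1}}\circ\dots\circ h_{x_{-n}}(0)=U-tV$$
along backward $g$-orbits of $x$. Here $U$ is the limit for $t=0$, and $V$ is the same limit formed with the maps
$$1+v/2,\quad v/2,\quad -v/2,\quad v/2\qquad\text{on } I_{11},\ I_{21},\ I_{12},\ I_{22}.$$
By induction on the length of the composition, $V\in[-1,2]$ over $I_1$ and $V\in[-1,\frac12]$ over $I_2$.

Over $I_1$, the two backward branches therefore give $V\ge\frac12$ and $V\le\frac14$ respectively. Over $I_2$, their values of $U$ differ by at least $\alpha/20$, by (4). So two backward orbits that first differ at time $-n$ give points $(U,V)$ at distance at least $2^{1-n}\alpha/20$. The mass distribution principle, applied to the fair-coin measure on backward orbits, shows that the compact set of all points $(U,V)$ has dimension at least 1.

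Marstrand's theorem [9] states that almost every orthogonal projection of a Borel set $X\subset\mathbb R^2$ has Hausdorff dimension $\min(1,\dim_H X)$. Hence $\dim_H\Lambda_x=1$ for almost every $t\in[0,\alpha/100)$. Finitely many local stable manifolds cover this fibre, so one of them meets $\Lambda$ in a set of dimension 1.

Corollary 1 of [1], on a point with infinitely many prehistories, is deduced there from the strict bound. I make no claim about that corollary.
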